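\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
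\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Freeness of Haiman Ideals in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Haiman's question on whether the ideal of the big diagonal in $(\C^d)^n$ is free over one set of coordinates. Freeness fails for large $n$ in every dimension $d\ge 3$, and for $d\ge4$ it holds exactly when $n\le 7$. We also classify the Coxeter arrangements whose analogous ideals are free in all dimensions, and give a finite criterion that applies to every hyperplane arrangement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the polynomials in $n$ points of $\C^d$ that vanish whenever two of the points coincide. They form an ideal $I_d(n)$, which we regard as a module over $\C[\mathbf{x}]=\C[x_1,\dots,x_n]$, where $x_i$ is the first coordinate of the $i$-th point. For $d=1$ it is generated by the Vandermonde determinant. The case $d=2$ is a central step in the proof of the $n!$ theorem and of Macdonald positivity.

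\begin{thm}[Haiman \cite{H01}]
\label{thm: Haiman}
For all $n$, the ideal $I_2(n)$ is a free $\C[\mathbf{x}]$-module.
\end{thm}

There are now other proofs, using link homology \cite{GH}, affine Springer fibers \cite{Kivinen}, and an explicit basis \cite{T26}.

More generally, let $\cA$ be an arrangement of linear hyperplanes in a complex vector space $V$, and let $I_d(\cA)\subseteq \C[V^d]$ be the radical ideal of $\bigcup_{H\in\cA}H^d$. We call $I_d(\cA)$ \emph{free} if it is a free module over the coordinate ring of the first copy of $V$. The braid arrangement, of type $A_{n-1}$, gives back $I_d(n)$. In his MSRI lectures Haiman posed the following.

\begin{problem}[{Haiman \cite[Problem 1.5]{H04}}]
\label{problem}
a) Is $I_d(n)$ free for all $d$?

b) What happens for Coxeter arrangements of other types?

c) Is there a general criterion for $I_d(\cA)$ to be free for all $d$?
\end{problem}

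Kivinen \cite{Kivinen} answered (b) for Weyl groups when $d=2$. A positive answer to (a) would follow from Haiman's polygraph conjecture \cite[Conjecture 5.2.2]{H01}. Ercan \cite{Ercan} recently disproved that conjecture for every $d\ge3$, and showed that high powers of the ideal generated by alternating polynomials need not be free. Those results do not decide (a), since freeness of $I_d(n)$ is only a consequence of the conjecture. Here we answer all three parts of Problem \ref{problem}.

\subsection{Points in Affine Space}

Our main result shows that Theorem \ref{thm: Haiman} does not extend to any higher dimension.

\begin{thm}
\label{thm: main}
\leavevmode
\begin{enumerate}
\item For $d\ge4$, the ideal $I_d(n)$ is free if and only if $n\le7$.
\item The ideal $I_3(n)$ is free for $n\le7$ and is not free for $n\ge15$.
\end{enumerate}
In particular, $I_d(n)$ is free for all $n$ if and only if $d\le2$, and it is free for all $d$ if and only if $n\le7$.
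\end{thm}

The only pairs that we leave undecided are $d=3$ and $8\le n\le14$. The negative statements are proved in Section \ref{sec: nonfree}, by writing down polynomials on one diagonal that cannot be extended. The positive statement is proved in Sections \ref{sec: free} and \ref{sec: proofs}, using a vanishing theorem on the Hilbert scheme of three points.

\subsection{Coxeter Arrangements}

The same methods give a complete list for part (b).

\begin{thm}
\label{thm: Coxeter}
Let $\cA$ be the reflection arrangement of a finite Coxeter group, and let $d\ge4$. Then $I_d(\cA)$ is free if and only if every irreducible factor has type
$$A_1,\dots,A_6,\qquad B_3,\ B_4,\qquad H_3,\qquad\text{or}\qquad I_2(m).$$
The same is true for $d=3$, provided that no factor has type $A_7,\dots,A_{13}$.
\end{thm}

\subsection{General Arrangements}

In Section \ref{sec: criterion} we attach to $\cA$ and a partition $\lambda$ a complex of finite-dimensional vector spaces
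$$\bS_\lambda V^*\to\bigoplus_{H\in\cA}\bS_\lambda H^*\to\cdots,$$
where $\bS_\lambda$ is the Schur functor. We call $\cA$ \emph{$\lambda$-formal} if this complex is exact in positive degrees. The construction is modeled on the higher formality of Brandt and Terao \cite{BT}, and on its use by DiPasquale \cite{DiPasquale} to characterize free multi-arrangements. For a flat $X$, let $\cA_X$ be the set of hyperplanes containing $X$.

\begin{thm}
\label{thm: criterion}
For any $\cA$ and $d$, the following are equivalent.
\begin{enumerate}
\item The ideal $I_d(\cA)$ is free.
\item The arrangement $\cA$ is $\lambda$-formal for all $\lambda$ with at most $d$ rows.
\item For every flat $X$ of codimension $k\ge3$, the arrangement induced by $\cA_X$ in $V/X$ is $\lambda$-formal for all $\lambda$ with at most $\min(d,k-1)$ rows and at most $|\cA_X|-2$ boxes.
\end{enumerate}
\end{thm}

So freeness for all $d$ is decided by the ranks of finitely many matrices. For an arrangement of rank $k\ge2$, it is equivalent to freeness for $d=k-1$.

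\section{Background}
\label{sec: background}

Throughout, $\ell=\dim V$ and $E=\C^d$. We write
$$O=\C[E],\qquad R=\C[E\otimes V]=\C[V^d],\qquad S=\C[V]\subseteq R,$$
where $S$ comes from the first copy of $V$, and $\fm\subseteq S$ is the ideal of the origin. Each $H\in\cA$ has an equation $\alpha_H$, and $\fp_H\subseteq R$ is the ideal of $E\otimes H$. Thus $I_d(\cA)=\bigcap_H\fp_H$. A \emph{flat} is an intersection of hyperplanes of $\cA$, and its rank is its codimension.

We call the total degree in the last $d-1$ sets of variables the \emph{$y$-degree}. All of our modules are finitely generated graded $S$-modules in each $y$-degree, and we apply commutative algebra one $y$-degree at a time. In particular, flat and free mean the same thing, and can be tested at $\fm$. We write $D^{\ge h}$ for the class of complexes with no cohomology in degrees below $h$, and $\RG_\fq$ for local cohomology.

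\begin{lemma}
\label{lem: reductions}
If $I_d(\cA)$ is free, then so are $I_{d'}(\cA)$ for $d'\le d$ and $I_d(\cA_X)$ for every flat $X$. The ideal of a product of arrangements is free if and only if the ideal of each factor is.
\end{lemma}

\begin{proof}
The ideal $I_{d'}(\cA)$ is a direct summand of $I_d(\cA)$. The modules $I_d(\cA_X)$ and $I_d(\cA)$ agree near a general point of $X\subseteq\Spec S$. The first is invariant under translation along $X$, so it is also flat at $\fm$. The ideal of a product is the tensor product of the ideals.
\end{proof}

We will use four results from the literature.

\begin{fact}[{Kivinen \cite[Theorem 1.1]{Kivinen}}]
\label{fact: Kivinen}
If $\cA$ is the arrangement of a Weyl group, then $I_2(\cA)$ is free.
\end{fact}

Kivinen states that $\bigcap_\alpha(\alpha,1-e^{\alpha^\vee})\subseteq\C[\mathfrak t\times T^\vee]$ is free over $\C[\mathfrak t]$. The exponential map and an invariant form identify its completion at $(0,1)$ with the completion of $I_2(\cA)$ at the origin, which gives the version above.

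\begin{fact}[Derksen--Sidman \cite{DS}]
\label{fact: DS}
The ideal of a union of $N$ linear subspaces has Castelnuovo--Mumford regularity at most $N$.
\end{fact}

\begin{fact}[{Haiman \cite[Theorem 2.1]{H02}}]
\label{fact: vanishing}
Let $\cB$ be the tautological bundle on $\Hilb^k(\C^2)$. Then $\cB^{\otimes l}$ has no higher cohomology, and its global sections are generated over $H^0(\cO)$ by the image of $\C[x,y]^{\otimes l}$.
\end{fact}

On the Grassmannian of $s$-dimensional subspaces of $E$, write the tautological sequence as $0\to\cK\to E^*\otimes\cO\to\cQ\to0$, where $\cQ$ has rank $s$.

\begin{fact}[{Bott, see \cite[Section 4.1]{Weyman}}]
\label{fact: Bott}
For partitions $\mu$ and $\nu$, the bundle $\bS_\mu\cQ\otimes\bS_\nu\cK$ has no cohomology outside of degree
$$b=\#\{(a,t): 1\le a\le s,\ \nu_t\ge\mu_a+t+s+1-a\}.$$
\end{fact}

For $s=1$ this forces $|\nu|\ge b(b+1)$.

\section{A Criterion for Freeness}
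\label{sec: criterion}

\begin{defn}
Let $G$ be a direct sum of Schur functors. We define a space $C_X$ for each flat $X$, and a complex $C^\bullet(\cA)=C^\bullet(\cA,G)$ with $C^k=\bigoplus_{\rk X=k}C_X$. Put $C_V=G(V^*)$ and $C_H=G(H^*)$, and let $C^0\to C^1$ be restriction. If $\rk X=k\ge2$, put
$$C_X=\coker\big(C^{k-2}(\cA_X)\to C^{k-1}(\cA_X)\big).$$
The map $C^{k-1}(\cA)\to C_X$ is the projection to $C^{k-1}(\cA_X)$ followed by the quotient map. We say that $\cA$ is \emph{$G$-formal} if $H^i(C^\bullet)=0$ for all $i>0$, and \emph{$\lambda$-formal} if it is $\bS_\lambda$-formal.
\end{defn}

The complex is additive in $G$. If $\cA$ has rank $k$, then by construction
\begin{equation}
\label{eq: top}
H^i(C^\bullet(\cA))=0\quad\text{for } i\ge\max(1,k-1).
\end{equation}
For $G=\Sym\otimes F$ we get a complex of $S$-modules, and we denote its $H^0$ by $M_F$. If $F(U)=\Sym(U^{d-1})$, then $M_F=I_d(\cA)$.

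\begin{prop}
\label{prop: formal}
The module $M_F$ is free if and only if $\cA$ is $(\Sym\otimes F)$-formal.
\end{prop}

\begin{proof}
We may assume that $F$ is a single Schur functor. Choosing a complement to a flat $X$ writes $C_X$ as $\C[X]$ tensored with a finitely generated $\C[V/X]$-module. Hence
\begin{equation}
\label{eq: pd}
\pd_S C^k\le k.
\end{equation}
If $0\to M_F\to C^0\to C^1\to\cdots$ is exact, it follows that $M_F$ is projective.

For the converse, let $\fq$ be a prime of $S$, and let $Y$ be the intersection of the hyperplanes with $\alpha_H\in\fq$. We claim that $(C_X)_\fq=0$ unless $X\supseteq Y$. This is clear in rank one. If $X\not\supseteq Y$ has rank $k\ge2$, then by induction $(C_X)_\fq$ is the localized cokernel of $C^{k-2}\to C^{k-1}$ for the arrangement $\cA_X\cap\cA_Y$. That arrangement has rank less than $k$, so the cokernel is zero. Therefore
\begin{equation}
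\label{eq: local}
C^\bullet(\cA)_\fq=C^\bullet(\cA_Y)_\fq.
\end{equation}

Now suppose that $M_F$ is free but the cone $N$ of $M_F\to C^\bullet$ is not acyclic. Let $\fq$ be a minimal prime of the support of its cohomology, of height $h$. By \eqref{eq: pd} the module $C^k_\fq$ has depth at least $h-k$, so $\RG_\fq C^\bullet_\fq\in D^{\ge h}$. The same holds for $(M_F)_\fq$. Since $N_\fq$ has cohomology of finite length, we get $N_\fq=\RG_\fq N_\fq\in D^{\ge h-1}$. But $\rk Y\le h$, so \eqref{eq: top} and \eqref{eq: local} show that $N_\fq$ is acyclic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
By the Cauchy formula, the Schur functors in $\Sym(U^d)$ are those with at most $d$ rows. So Proposition \ref{prop: formal} shows that (1) and (2) are equivalent. They imply (3) by Lemma \ref{lem: reductions}.

Suppose that (1) fails, and choose $X$ of least rank $k$ such that $I_d(\cA_X)$ is not free. Then $k\ge3$ by \eqref{eq: top}. Replace $\cA$ by $\cA_X$ and $V$ by $V/X$, and let $C^\bullet$ be the complex of $R$-modules given by $G(U)=\Sym(U^d)$. By \eqref{eq: local} its higher cohomology is supported over $\fm$. By $\mathrm{GL}_d$-symmetry it is then supported at the homogeneous maximal ideal $\mathfrak M$ of $R$. We have $\RG_{\mathfrak M}C^\bullet=\RG_{\mathfrak M}\RG_\fm C^\bullet\in D^{\ge k}$ by \eqref{eq: pd}, so
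$$H^i(C^\bullet)\cong H^{i+1}_{\mathfrak M}(I_d(\cA)),\qquad 1\le i\le k-2.$$
By Fact \ref{fact: DS}, these groups lie in degrees at most $|\cA|-2$. So $\lambda$-formality fails for some $\lambda$ with at most $d$ rows and $|\cA|-2$ boxes. It has fewer than $k$ rows, as otherwise $\bS_\lambda H^*=0$ for all $H$.
\end{proof}

We record two obstructions and one sufficient condition.

\begin{cor}
\label{cor: count}
Suppose that $I_{\ell-1}(\cA)$ is free and that each flat of rank two lies on at most $m$ hyperplanes. Then $|\cA|\le\binom{m+\ell-2}{\ell-1}$.
\end{cor}

\begin{proof}
Let $\lambda$ have $\ell-1$ rows of length $m-1$. Then $C^0\to C^1$ is the evaluation of forms of degree $m-1$ on $V^*$ at the points $\alpha_H$. At most $m$ points impose independent conditions on such forms, so $C^2=0$. Hence the evaluation map is onto.
\end{proof}

\begin{example}
Four general planes in $\C^3$ are not $(1,1)$-formal, so the bound on the number of boxes in Theorem \ref{thm: criterion} is attained.
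\end{example}

\begin{cor}
\label{cor: lift}
Suppose that $I_d(\cA)$ is free, and fix $H\in\cA$. Let $g$ be a polynomial on $E\otimes H$ that vanishes to order at least $|\cA_X|-1$ along $E\otimes X$, for every flat $X\subset H$ of rank two. Then $g$ is the restriction of some $f\in\bigcap_{H'\ne H}\fp_{H'}$.
\end{cor}

\begin{proof}
For each such $X$, the polynomial $g$ is the restriction of an element of the product of the $\fp_{H'}$ over $H'\in\cA_X\setminus\{H\}$. So $(g,0,\dots,0)\in C^1$ is a cocycle, and therefore a coboundary.
\end{proof}

Write $\iota$ for contraction, and define
$$D^p_d(\cA)=\{\theta\in R\otimes\Lambda^pV:\ \iota_{\alpha_H}\theta\in\fp_H\otimes\Lambda^{p-1}V\text{ for all }H\in\cA\}.$$

\begin{cor}
\label{cor: derivations}
If $I_{\ell-p-1}(\cA)$ is free and $D^p_d(\cA)$ is a free $S$-module for all large $d$, then $I_d(\cA)$ is free for all $d$.
\end{cor}

\begin{proof}
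The isomorphism $\Lambda^pV\cong\Lambda^{\ell-p}V^*$ identifies $D^p_d(\cA)$ with $M_F$ for $F(U)=\Sym(U^{d-1})\otimes\Lambda^{\ell-p}U$. By Proposition \ref{prop: formal} and the Pieri rule, $\cA$ is $\lambda$-formal whenever $\lambda$ has at least $\ell-p$ rows. The first hypothesis covers all other $\lambda$.
\end{proof}

\section{Ideals That Are Not Free}
\label{sec: nonfree}

We will use the following observation twice.

\begin{lemma}
\label{lem: four}
If a subspace $\mathfrak z\subseteq O$ contains no nonzero polynomial of degree at most $1$, then every nonzero element of $\mathfrak z\otimes\mathfrak z$ has degree at least $4$.
\end{lemma}

\begin{proof}
Expand in a basis of $\mathfrak z$ whose top degree forms are linearly independent.
\end{proof}

\subsection{Types Other Than \texorpdfstring{$A$}{A}}

\begin{prop}
\label{prop: other}
The ideal $I_3(\cA)$ is not free in types $D_4$, $F_4$, $H_4$ and $B_5$.
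\end{prop}

\begin{proof}
In the first three types we have $m=3,4,5$ in Corollary \ref{cor: count}. The bounds are $10,20,35$, while the arrangements have $12,24,60$ hyperplanes.

In type $B_5$, call the five vectors $p_1,p_2,p_3,r,r'\in\C^3$, and let $H$ be given by $r=r'$. The polynomial $g=\prod_{i<j}\det(p_i,p_j,r)$ vanishes on $p_i=0$ and on $p_i=\pm p_j$, to order two on $r=\pm p_i$, and to order three on $r=0$. If the ideal were free, Corollary \ref{cor: lift} would give an extension $f$. We can take $f$ homogeneous of degree $9$ and, by averaging, even in each $p_i$.

Since $f$ vanishes on $p_i=0$, each of its terms has degree at least $6$ in the $p_i$. So $f$ has degree at most $3$ in $(r,r')$. But for general $p_i$ it vanishes when $r$ or $r'$ is one of the non-coplanar points $0,p_1,p_2,p_3$. This contradicts Lemma \ref{lem: four}.
\end{proof}

\subsection{Eight Points in \texorpdfstring{$\C^4$}{C4}}

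In type $A$ we again take $H$ to be $r=r'$. The hypothesis of Corollary \ref{cor: lift} is then that $g$ vanishes when two of the other points coincide, and vanishes to order two when $r$ meets one of them.

Both of our examples contain six points $c_i^\pm=p_i\pm v_i$, where $i=1,2,3$. A polynomial $h$ in these and possibly other points is \emph{admissible} if it is even in each $v_i$ and vanishes when two of the six coincide. Let $h^\circ$ be its part of degree exactly two in each $v_i$. We write $\partial_v$ for the derivative in the direction $v$.

\begin{lemma}
\label{lem: leading}
Let $h$ be admissible.
\begin{enumerate}
\item The polynomials $h^\circ$, $\partial_{v_i}h^\circ$, $\partial_{v_j}h^\circ$ and $\partial_{v_i}\partial_{v_j}h^\circ$ vanish on $p_i=p_j$. Here the derivatives are taken in the variable $p_i$.
\item If $h$ vanishes when another point $r$ equals $c_i^+$, then $h^\circ$ and $\partial_{v_i}h^\circ$ vanish on $r=p_i$. Here the derivative is taken in the variable $r$.
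\end{enumerate}
\end{lemma}

\begin{proof}
Each term of $h$ has positive even degree in each of $v_1,v_2,v_3$. Substitute $p_i=p_j+v_j-v_i$ or $r=p_i+v_i$, and collect the terms of degree at most three in each of $v_1,v_2,v_3$. Only $h^\circ$ contributes to them.
\end{proof}

\begin{prop}
\label{prop: eight}
The ideal $I_4(8)$ is not free.
\end{prop}

\begin{proof}
Take the points $c_i^\pm,r,r'\in\C^4$ and the polynomial
$$g=\prod_{i<j}\det(v_i,v_j,p_i-r,p_j-r).$$
Each factor vanishes when two of $c_i^\pm,c_j^\pm,r$ coincide, so $g$ satisfies the hypothesis of Corollary \ref{cor: lift}. Suppose that it has an extension $f$, which we can take to be admissible and homogeneous of degree $12$. Then $f^\circ$ restricts to $g^\circ=g$, and it has degree $6$ in $(p_1,p_2,p_3,r,r')$.

Fix general $v_i$. For general $p_i$, the three lines $p_i+\C v_i$ lie in no affine hyperplane. By Lemmas \ref{lem: leading}(2) and \ref{lem: four}, $f^\circ$ has degree at least $4$ in $(r,r')$. So it has a nonzero coefficient $h(p_1,p_2,p_3)$ of degree at most $2$, and $h$ satisfies the conditions in Lemma \ref{lem: leading}(1). Vanishing on the three diagonals gives $h=\beta(p_2-p_1,p_3-p_1)$ for an alternating form $\beta$. The conditions on first derivatives put $v_1,v_2,v_3$ in the kernel of $\beta$. But an alternating form on $\C^4$ with such a kernel is zero.
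\end{proof}

\subsection{Fifteen Points in \texorpdfstring{$\C^3$}{C3}}

Now let $E=\C^3$, with coordinates $x,y,z$. The argument has three steps:
\begin{enumerate}
\item Define a functional $P$ on admissible polynomials in the six points.
\item Show that applying $P$ forces high order vanishing at the origin in every other point.
\item Apply $P$ to an extension $f$, and contradict the Cayley--Bacharach relation for plane cubics.
\end{enumerate}
Put $h_0=\prod_{i<j}\det(v_i,v_j,p_i-p_j)$.

\begin{lemma}
\label{lem: P}
If $h$ is an admissible polynomial in the six points alone, then the part of $h^\circ$ of degree three in $(p_1,p_2,p_3)$ equals $P(h)h_0$ for a constant $P(h)$.
\end{lemma}

\begin{proof}
Fix a basis $v_1,v_2,v_3$, use the dual coordinates $x,y,z$, and write $x_{ij}$ for the $x$-coordinate of $p_i-p_j$, and likewise for $y$ and $z$. By Lemma \ref{lem: leading}, our cubic lies in
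$$(x_{12}^2,y_{12}^2,z_{12})\cap(x_{13}^2,y_{13},z_{13}^2)\cap(x_{23},y_{23}^2,z_{23}^2).$$
This ideal is graded by the degrees in $x$, $y$ and $z$. An element of degree $(1,1,1)$ is a multiple of $z_{12}y_{13}x_{23}=\pm h_0$. An element of degree $(2,1,0)$ is divisible by $x_{12}^2x_{23}$, and one of degree $(3,0,0)$ is divisible by $x_{12}^2x_{13}^2$, so both are zero. The other degrees are symmetric to these.

Thus the cubic is $\kappa(v)h_0$, where $\kappa$ is a rational function of degree zero. No factor of $h_0$ depends on $v$ alone, so $\kappa$ is a polynomial, and hence a constant.
\end{proof}

If $h$ also depends on other points, we apply $P$ to each coefficient and obtain a polynomial in those points. The map $P$ is $\mathrm{GL}_3$-equivariant up to the cube of the determinant.

\begin{lemma}
\label{lem: order}
Let $F\in I_3(7)$ be an admissible polynomial in the $c_i^\pm$ and a point $r$. Then $P(F)$ vanishes to order at least $3$ at $r=0$. If $F$ is symmetric in $c_i^+,c_i^-,r$ for some $i$, then the order is at least $4$.
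\end{lemma}

\begin{proof}
In each case the possible $P(F)$ form a $\mathrm{GL}_3$-stable subspace. So if a term of degree $s$ occurs, we can choose $F$ with $P(F)=x_r^s$ and with degrees $(s+3,3,3)$ in $x,y,z$.

Substitute $v_j=(0,w_j)$ in $F^\circ$, with general $w_j\in\C^2$. The $w_j$ use up all six degrees in $y$ and $z$. So the result is a form $\psi$ of degree $s+3$ in the $x$-coordinates $x_1,x_2,x_3,x_r$ of $p_1,p_2,p_3,r$. It is nonzero, since its coefficient of $x_r^s$ is $\prod_{j<k}\det(w_j,w_k)(x_j-x_k)$. By Lemma \ref{lem: leading} it is divisible by the Vandermonde determinant in four variables. Hence $s+3\ge6$.

In the symmetric case $F$ vanishes to order two on $c_i^+=c_i^-$ and on $r=c_i^+$. These subspaces are transverse, so $F$ has order at least four in $(v_i,r-p_i)$. Then $F^\circ$ has order at least two in $r-p_i$. So $(x_r-x_i)^2$ divides $\psi$, and $s+3\ge7$.
\end{proof}

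\begin{prop}
\label{prop: fifteen}
The ideal $I_3(15)$ is not free.
\end{prop}

\begin{proof}
Besides $c_i^\pm,r,r'$, take seven points divided into sets $Y_1,Y_2,Y_3$ of sizes $3,2,2$. Put $Z_i=Y_i\cup\{c_i^+,c_i^-\}$. For $j=2,3$, let $\Delta_{1j}$ be the determinant of the ten monomials of degree at most two, evaluated at the ten points $Z_1\cup Z_j\cup\{r\}$. Let $\Delta_{23}$ be the determinant of the nine such monomials other than $z^2$, evaluated at $Z_2\cup Z_3\cup\{r\}$. Then
$$g=\Delta_{12}\Delta_{13}\Delta_{23}$$
has degree $15+15+13=43$, is symmetric in each $Z_i$, and satisfies the hypothesis of Corollary \ref{cor: lift}. Suppose that it has an extension $f$. We can take $f$ homogeneous of degree $43$ and symmetric in each $Z_i$.

The polynomial $\phi=P(f)$ has degree $34$. By Lemma \ref{lem: order}, each of its terms has degree at least $4$ in each of the seven points, and at least $3$ in each of $r$ and $r'$. Since $34=7\cdot4+3+3$, equality holds everywhere. So $\phi$ is a cubic form in $r$ and a cubic form in $r'$. It vanishes when $r$ or $r'$ is one of the seven points.

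Next we compute $\phi(r,r)=P(g)$. By Laplace expansion, the part of $\Delta_{ij}$ of lowest degree in the six points is $\pm4\det(v_i,v_j,p_i-p_j)\,\delta_{ij}$. Here $\delta_{ij}(r)$ is the determinant of the quadratic monomials used in $\Delta_{ij}$, evaluated at $Y_i\cup Y_j\cup\{r\}$. Therefore
$$\phi(r,r)=\pm64\,\delta_{12}(r)\delta_{13}(r)\delta_{23}(r).$$

Write $ab$ for the vector $(a,b,1)$, and specialize to
$$Y_1=\{11,21,12\},\quad Y_2=\{10,01\},\quad Y_3=\{20,02\},\quad u=00,\quad u'=22.$$
Every cubic form $G$ satisfies $\sum_{a,b=0}^2\gamma_a\gamma_bG(ab)=0$, where $(\gamma_0,\gamma_1,\gamma_2)=(1,-2,1)$. So a cubic form vanishing at the seven points has $G(u)=-G(u')$. Applying this in $r$ and in $r'$ gives
$$\phi(u,u)=\phi(u',u').$$
The left side is zero, because $\delta_{23}(u)=0$. The right side is zero only if one of
$$Y_1\cup Y_2\cup\{u'\},\qquad Y_1\cup Y_3\cup\{u'\},\qquad Y_2\cup Y_3\cup\{u,u'\}$$
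lies on a conic. Each of these sets consists of three points on a line ($b=1$, $b=2$ and $b=0$ respectively) and three non-collinear points off that line. So none lies on a conic, and we have a contradiction.
\end{proof}

\section{Ideals That Are Free}
\label{sec: free}

By \eqref{eq: top}, the ideal $I_d(\cA)$ is always free in rank at most two. It remains to treat $H_3$, $B_4$ and $A_6$.

\subsection{Type \texorpdfstring{$H_3$}{H3}}

\begin{prop}
\label{prop: H3}
In type $H_3$, the ideal $I_d(\cA)$ is free for all $d$.
\end{prop}

\begin{proof}
We must show that $H^1(C^\bullet(\cA,\bS_\lambda))=0$ for $\lambda=(j+k,k)$. For $k=0$ this holds because $I_1(\cA)$ is principal. For $k=1$ apply Proposition \ref{prop: formal} to $F=\Lambda^2$. Here $M_F$ is the module of logarithmic derivations, which is free for Coxeter arrangements \cite[Chapter 6]{OT}. So assume $k\ge2$.

On the plane of lines in $V^*$, let $Q=V^*/\cO(-1)$ and $\cF=\bS_\lambda Q=\Sym^jQ\otimes\cO(k)$. Then $H^0(\cF)=\bS_\lambda V^*$ and $H^1(\cF)=0$, and the fiber of $\cF$ at $\alpha_H$ is $\bS_\lambda H^*$. So $\coker(C^0\to C^1)=H^1(\cI_Z\otimes\cF)$, where $Z$ is the set of the fifteen points $\alpha_H$.

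Let $v_1,\dots,v_6$ be unit vectors on the fivefold axes. They define lines $L_i$, no three concurrent, whose pairwise intersections form $Z$. The term of $C^2$ for the $i$-th axis is $H^1(\cI_{Z\cap L_i}\otimes\cF)$. Hence it is enough to show that $H^1(\cI_Z\otimes\cF)$ injects into $\bigoplus_iH^1(\cF|_{L_i}(-5))$. Consider the sequence
$$0\to\cO(-6)\to\cI_Z\to\bigoplus_i\cO_{L_i}(-5)\to0.$$
The preimage of the $i$-th summand is the copy of $\cO(-5)$ defined by the other five lines. After tensoring with $\cF$, the $i$-th connecting map therefore has as its image the kernel of multiplication by $v_i$ on $H^1(\cF(-6))$. We need these six kernels to span.

Put $s=4-k\le2$. The symmetric power of the Euler sequence shows that $H^1(\cF(-6))$ is zero for $s<0$. Otherwise it is the space of polynomials in $(x,x')\in V\times V$ of bidegree $(j-1,s)$ that are killed by $\sum_a x_a\,\partial/\partial x'_a$, and $v_i$ acts as the derivative $\partial_{v_i}$ in $x'$. This space is spanned by the products $\psi(x)\det(v,x,x')^s$ with $v\in V$. Those with $v=v_i$ lie in the $i$-th kernel. Finally, the $v_i^s$ span $\Sym^sV$, since the Gram matrix of the $v_i^2$ has $1$ on the diagonal and $1/5$ elsewhere, and so is invertible.
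\end{proof}

\subsection{Type \texorpdfstring{$B_4$}{B4}}

\begin{prop}
\label{prop: B4}
In type $B_4$, the ideal $I_d(\cA)$ is free for all $d$.
\end{prop}

\begin{proof}
By Fact \ref{fact: Kivinen} and Corollary \ref{cor: derivations}, it suffices to show that $D^1_d(\cA)$ is free. Its elements are quadruples $(\theta_i)$ of polynomials in $p_1,\dots,p_4\in E$, with $\theta_i=0$ on $p_i=0$ and $\theta_i=\pm\theta_j$ on $p_i=\pm p_j$. Under sign changes it splits into subspaces $D_\epsilon$ for $\epsilon\in\{0,1\}^4$, in which $\theta_i$ has parity $\epsilon_j+\delta_{ij}$ in $p_j$.

Let $O_s\subseteq O$ be spanned by the forms of degrees $s,s+2,s+4,\dots$. For $J\subseteq\{1,2,3,4\}$ put
$$G_J=O_{1+\sum_{j\in J}\epsilon_j}\otimes\bigotimes_{j\notin J}O_{\epsilon_j}.$$
Multiplication into the first factor, with alternating signs, gives a complex $G^\bullet$ with $G_J$ in degree $|J|$. We have $D_\epsilon=\ker(G^1\to G^2)$.

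On the relative spectrum of $\bigoplus_{a\ge0}\cQ^{2a}$ over $\PP(E)$, the bundle $\cQ^s$ has sections $O_s$ and no higher cohomology. So $G^\bullet$ computes the cohomology of
$$\cQ\otimes\bigotimes_{j=1}^4\big[O_{\epsilon_j}\otimes\cO\to\cQ^{\epsilon_j}\big].$$
Each map in brackets is onto. Its kernel is a trivial bundle or an extension of a trivial bundle by $\cK$. By Fact \ref{fact: Bott}, the bundles $\cQ^{1+2a}\otimes\cK^{\otimes m}$ with $m\le4$ have no cohomology in degrees $2$ and higher. Thus
$$0\to D_\epsilon\to G^1\to G^2\to G^3\to G^4\to0$$
is exact. Over $\C[x_1^2,\dots,x_4^2]$ the module $G^i$ has projective dimension $i-1$, so $D_\epsilon$ is free over this ring. Hence $D^1_d(\cA)$ has depth four, and it is free over $S$.
\end{proof}

\subsection{Type \texorpdfstring{$A_6$}{A6}}

We postpone the proof of the next proposition to Section \ref{sec: proofs}.

\begin{prop}
\label{prop: D3}
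For the braid arrangement in $\C^7$ and $d\ge3$, the module $D^3_d(\cA)$ is free.
\end{prop}

\begin{cor}
\label{cor: seven}
The ideal $I_d(7)$ is free for all $d$.
\end{cor}

\begin{proof}
Let $\cA_0$ be the essential arrangement of type $A_6$, so that $\ell=6$. Then $D^3_d(\cA_0)\otimes O$ is a direct summand of $D^3_d(\cA)$, so $D^3_d(\cA_0)$ is free. Now apply Theorem \ref{thm: Haiman} and Corollary \ref{cor: derivations} with $p=3$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: Coxeter}]
By Lemma \ref{lem: reductions}, freeness passes to parabolic subgroups and to smaller $d$, and can be checked on irreducible factors. Each type listed in Theorem \ref{thm: Coxeter} has rank two or is parabolic in $A_6$, $B_4$ or $H_3$. These are covered by Corollary \ref{cor: seven} and Propositions \ref{prop: H3} and \ref{prop: B4}. Every other irreducible type has a parabolic subgroup of type $A_7$, $B_5$, $D_4$, $F_4$ or $H_4$, and the first of these is needed only in type $A$. So the negative statements follow from Propositions \ref{prop: other}, \ref{prop: eight} and \ref{prop: fifteen}.
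\end{proof}

\section{Proofs}
\label{sec: proofs}

In this section $d\ge3$. For $k\le3$ the scheme $\Hilb^k=\Hilb^k(E)$ is smooth and irreducible, and the subschemes supported at a given point form a family of dimension $(k-1)(d-1)$. Let $\cB$ be the tautological bundle, and let $\cI$ be the kernel of $O\otimes\cO\to\cB$. It is a sheaf of ideals in $O\otimes\cO$ and a locally free $\cO$-module of infinite rank. Tensor powers are taken over $\cO$.

\subsection{A Vanishing Theorem}

\begin{lemma}
\label{lem: vanishing}
Let $k\le3$ and $n\le7$. If $i>0$ and $H^i(\Hilb^k,\cI^{\otimes n})\ne0$, then $i\le k$ and $i\le n-1$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. After splitting off translations, we may restrict to subschemes with center of mass $0$.

For $k=2$ this locus is the relative spectrum of $\bigoplus_{a\ge0}\cQ^{2a}$ over $\PP(E)$, and $\cI$ is an extension of a trivial bundle by $\cK$. Fact \ref{fact: Bott} gives $i(i+1)\le n$, which implies both bounds.

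For $k=3$ we pull back to the smooth variety of pairs $(U,Z)$, where $U\subseteq E$ is a two-dimensional subspace containing $Z$. It maps properly and birationally to our locus, so the cohomology does not change. Let $\pi$ be its projection to the Grassmannian. Put $\cB'=\cB/\cO$, and let $\cM$ be the kernel of the surjection $\cQ\oplus\Sym^2\cQ\to\cB'$. Then $\cI$ has a filtration whose quotients are
$$\cK,\qquad \cK\cdot E^*=\coker(\Lambda^2\cK\hookrightarrow\cK\otimes E^*),\qquad\cM,$$
and a trivial bundle. In the derived category, $\cI^{\otimes n}$ is therefore built by sums and extensions from objects
$$\cM^{\otimes j}\otimes\bS_\nu\cK\,[e],\qquad e\ge0,\quad j+|\nu|-e\le n.$$

By Fact \ref{fact: vanishing}, $\mathbf R\pi_*\cM^{\otimes j}$ is computed by a complex whose term in degree $l$, for $0\le l\le j$, is a sum of copies of $(\cQ\oplus\Sym^2\cQ)^{\otimes(j-l)}\otimes\pi_*(\cB'^{\otimes l})$. The same fact shows that these terms are sums of bundles $\bS_\mu\cQ$ for partitions with $|\mu|\ge j$. It also shows that the last differential is onto. Indeed, powers of linear forms span all polynomials, and each linear form satisfies its cubic characteristic equation on $\cB$, so the sections of $\cB$ are generated by polynomials of degree at most two. Finally, the Hilbert--Chow map for three points in the plane has fibers of dimension at most two. So if $\bS_\mu\cQ$ occurs in $R^q\pi_*\cM^{\otimes j}$, then
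$$\mu_1\ge j/2,\qquad q\le2,\qquad q=0\ \text{ or }\ q\le j-1.$$

Let $b$ be the degree given by Fact \ref{fact: Bott}. Our object contributes in degree
\begin{equation}
\label{eq: degree}
i=q+b-e\le n-(j-q)-(|\nu|-b).
\end{equation}
Here $b=b_1+b_2$, where $b_1$ counts the $t$ with $\nu_t\ge\mu_1+t+2$ and $b_2\ge b_1$ counts the $t$ with $\nu_t\ge\mu_2+t+1$. Thus
$$|\nu|\ge b_1(\mu_1+b_1+2),\qquad|\nu|\ge b_2(b_2+1).$$
It follows that $|\nu|-b$ is at least $1$ if $b\ge1$, at least $3$ if $b=3$, and at least $4$ if $b\ge4$.

If $i>0$, then $q>0$ or $b>0$, so $i\le n-1$ by \eqref{eq: degree}. Suppose that $i\ge4$. Then $q+b\ge4$ and $(j-q)+(|\nu|-b)\le3$, which excludes $b\ge4$. If $b=3$, then $q\ge1$, so $j-q\ge1$ and the sum is at least $4$. If $b=2$, then $q=2$, so $j\ge3$ and $\mu_1\ge2$. This forces $|\nu|\ge5$, and again the sum is at least $4$. Hence $i\le3$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: D3}}

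Let $n=7$, so that $R=O^{\otimes n}$ is the ring of polynomials in points $p_1,\dots,p_n$. We construct a free $S$-module, and then identify it with $D^3_d(\cA)$ by localizing at primes of height one. This way of recognizing a free module is the one used for Haiman ideals in \cite{H01} and in \cite[Section 3]{T23}.

\medskip\noindent{\bf 1. The complex.}
Consider three more points $q_1,q_2,q_3\in E$. Each $K\subseteq\{1,2,3\}$ gives a rational map $E^3\dashrightarrow\Hilb^{|K|}$. Let $W$ be an $S_3\times\mathrm{GL}(E)$-equivariant projective resolution of the closure of their joint graph. Let $\cI_K$ be the pullback of $\cI$ to $W$, with $\cI_\emptyset=O\otimes\cO_W$. For $j\notin K$ we have
\begin{equation}
\label{eq: nested}
\cI_{\{j\}}\cI_K\subseteq\cI_{K\cup\{j\}}\subseteq\cI_K,
\end{equation}
since this holds generically and the quotients of $O\otimes\cO_W$ by these ideals $\cI_K$ are locally free. The inclusions give an $S_3$-equivariant complex $\cE$ in degrees $-3,\dots,0$, with
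$$\cE^{-k}=\bigoplus_{|K|=k}\cI_K^{\otimes n}\otimes\det\C^K.$$
Let $T$ be the sign component of $\RG(W,\cE)$.

Put $T_k=\RG(\Hilb^k,\cI^{\otimes n})$ and $T_0=R$. The map $W/S_k\to\Hilb^k\times E^{3-k}$ is proper and birational, and both sides have rational singularities. So the sign component of $\RG(W,\cE^{-k})$ is $T_k\otimes\Lambda^{3-k}O$, and there is a spectral sequence
\begin{equation}
\label{eq: ss}
E_1^{-k,i}=H^i(T_k)\otimes\Lambda^{3-k}O\ \Longrightarrow\ H^{i-k}(T).
\end{equation}
By Lemma \ref{lem: vanishing}, $T$ has no cohomology in positive degrees.

\medskip\noindent{\bf 2. Freeness.}
Let $a_j$ be the $x$-coordinate of $q_j$. Let $\Sigma=S\otimes\C[a_1,a_2,a_3]^{S_3}$, with homogeneous maximal ideal $\mathfrak n$. The module $\cB$ has a flat resolution of length one over $\cO[x]$, so $\cI$ is flat over $\cO[x]$. Thus $\cI^{\otimes n}$ is flat over $\cO\otimes S$. The map $\Hilb^k\to\Sym^k\C$ given by the $x$-coordinates is flat, since both varieties are smooth and all fibers have dimension $k(d-1)$. Hence $T_k\otimes O^{\otimes(3-k)}$ is computed by a \v{C}ech complex of flat $\Sigma$-modules in nonnegative degrees. Its local cohomology at $\mathfrak n$ lies in $D^{\ge n+3}$, and so $\RG_{\mathfrak n}T\in D^{\ge n}$.

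Now regard $\cE$ as a complex of coherent sheaves on $W\times E^n$. By \eqref{eq: nested} it is exact wherever some $q_j$ differs from all the $p_i$. So its cohomology is killed by a power of $\prod_i(a_j-x_i)$ for each $j$. It follows that in each $y$-degree the cohomology of $T$ is finitely generated over $S$, and that $\RG_\fm T=\RG_{\mathfrak n}T\in D^{\ge n}$. Therefore
$$T\otimes^{\mathbf L}_S\C\cong\mathbf R\mathrm{Hom}_S(\C,T)[n]\in D^{\ge0}.$$
In each $y$-degree, a minimal free complex representing $T$ thus lies in degrees $\ge0$. By Step 1 it also lies in degrees $\le0$. We conclude that $H^0(T)$ is a free $S$-module.

\medskip\noindent{\bf 3. Supports.}
We claim that for $i>0$ the $S$-module $H^i(T_k)$ is supported in codimension at least $i$. It consists of the sections of the $i$-th higher direct image of $\cI^{\otimes n}$ under
$$\Hilb^k\times E^n\to\Sym^kE\times E^n.$$
Take a point of the target whose cycle has multiplicities $k_s$ at distinct points, and let $n_s$ be the number of the $p_j$ equal to the $s$-th of these points. \'Etale locally, the map and the sheaf are the product of those for the pairs $(k_s,n_s)$ and a trivial factor. By the K\"unneth formula and Lemma \ref{lem: vanishing}, the stalk is zero unless
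$$i\le\sum_s\max(n_s-1,0)\le n-\#\{x_1,\dots,x_n\}.$$
This proves the claim.

\medskip\noindent{\bf 4. Identification.}
Evaluation at $p_1,\dots,p_n$ gives an $R$-linear map $R\otimes O\to R^n$. We compare its third exterior power with the edge map of \eqref{eq: ss}:
$$\mathrm{ev}:R\otimes\Lambda^3O\to R\otimes\Lambda^3\C^n,\qquad\eta:R\otimes\Lambda^3O\to H^0(T).$$
Over the fraction field of $S$, only the row $i=0$ of \eqref{eq: ss} survives, by Step 3. There $H^0(T)$ is the cokernel of $H^0(T_1)\otimes\Lambda^2O\to R\otimes\Lambda^3O$. The ideal $H^0(T_1)\subseteq R\otimes O$ is the product of the ideals of $q_1=p_i$. By the Chinese remainder theorem, $\mathrm{ev}$ identifies this cokernel with $R\otimes\Lambda^3\C^n$ over the fraction field. Since $H^0(T)$ is torsion-free, it embeds in this localization, in such a way that $\eta=\mathrm{ev}$.

Let $\fq\subseteq S$ have height one. We have $H^1(T_1)=0$, and $H^2(T_2)_\fq=H^3(T_3)_\fq=0$ by Step 3. So $\eta_\fq$ is onto, and $H^0(T)_\fq$ is the image of $\mathrm{ev}_\fq$.

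If $\fq$ contains no $x_i-x_j$, then this image and $D^3_d(\cA)_\fq$ are both all of $R_\fq\otimes\Lambda^3\C^n$. Otherwise $\fq=(x_i-x_j)$ defines a hyperplane $H$. Then the localized image of $R\otimes O$ is $R_\fq\otimes H\oplus(\fp_H)_\fq\, e_i$. So the image of $\mathrm{ev}_\fq$ is
$$R_\fq\otimes\Lambda^3H\ \oplus\ (\fp_H)_\fq\otimes(e_i\wedge\Lambda^2H)=D^3_d(\cA)_\fq.$$

The free module $H^0(T)$ is the intersection of its localizations at primes of height one. So is $D^3_d(\cA)$, because $R/\fp_H$ is torsion-free over $S/(\alpha_H)$. Hence $D^3_d(\cA)=H^0(T)$ is free.\qed

\end{document}
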